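\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\wo}[1]{{:}\,#1\,{:}}
\newcommand{\bT}{\mathbf T}
\newcommand{\bF}{\mathbf F}
\newcommand{\bZ}{\mathbf Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\fb}{\hfill$\Box$}

\title{\bf A short proof of the braid relations for the quantized
B\"acklund transformations of Painlev\'e equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an elementary proof of Hasegawa's theorem that the Hamiltonians
quantizing the Kajiwara--Noumi--Yamada action satisfy the braid relations.
One argument covers the types $A_2$, $B_2$ and $G_2$. It needs only a first
order $q$-difference equation and, for each type, one Laurent polynomial
written in two ways. In type $A$ this polynomial has three terms.
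\end{abstract}

\section{Introduction}

Fix a symmetrizable generalized Cartan matrix $A=[a_{ij}]_{i,j=0}^l$, with
Weyl group $W=\langle s_0,\dots,s_l\rangle$. In type $A_l^{(1)}$, $l\ge2$,
the action of Kajiwara, Noumi and Yamada \cite{KNY} on rational functions of
commuting variables $a_j,f_j$ is
\[
s_i(a_j)=a_ja_i^{-a_{ij}},\qquad
s_i(f_{i\pm1})=f_{i\pm1}\Bigl(\frac{a_i+f_i}{1+a_if_i}\Bigr)^{\pm1},
\]
the other $f_j$ being fixed. For $l=2$ these are the B\"acklund
transformations of the fourth $q$-Painlev\'e equation. Hasegawa \cite{H}
replaced the $f_j$ by $q$-commuting letters $F_j$. He wrote each reflection as
conjugation by a ``Hamiltonian'' $S_i$, built from
\begin{equation}\label{eq:Psi}
\Psi_q(z,F)=\frac{(qF,q)_\infty(F^{-1},q)_\infty}
{(zqF,q)_\infty(zF^{-1},q)_\infty},\qquad
(X,q)_\infty=\prod_{r\ge0}(1+q^rX).
\end{equation}
His main theorem (\cite[Theorems 2--4]{H}, Theorem \ref{thm:main} below) says
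that the maps $\Ad(S_i)$ are involutions and that the $S_i$ themselves obey the
braid relations, including those of types $B_2$ and $G_2$. Quantum discrete
Painlev\'e equations then arise from the translations of an affine Weyl group.

In \cite{H} the type $A$ relation is the Yang--Baxter identity of Faddeev and
Volkov, which is obtained from the pentagon identity of the quantum
dilogarithm by reference to \cite{FV,Ki}. For $B_2$ and $G_2$ one adjoins a
square or cube root of a generator and applies the type $A$ relation
repeatedly; for $G_2$ a product of twelve factors is rewritten about a dozen
times. Kuroki \cite{Ku} recovered the maps $\Ad(S_i)$ from non-integral powers
of Chevalley generators, and their braid relations from the Verma identities of
quantum groups. For a closely related simply laced action, Moriyama and Yamada
\cite{MY} derive the corresponding product identity from Heine's
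transformation. Weyl group actions of this kind can also be constructed from
cluster mutations \cite{IIO,MOT}.

The purpose of this note is to prove the theorem without any of these tools.
Let $L$ and $R$ be the two products to be compared, and let $x,y$ be the two
$q$-commuting variables in them. We exhibit a Laurent polynomial
$I=x+\cdots$ which both reflections preserve up to a scalar. This forces the
lowest term of $LR^{-1}-1$ to depend on $x$ alone. Reading products backwards
exchanges $L$ and $R$, and shows that such a term equals its own negative.
Hence $L=R$.

Several ingredients are borrowed. The difference equation and the treatment of
theta factors come from \cite{FV}. That paper also compares operators through
their commutation relations, uses the trinomial of Section \ref{sec:A}
(without parameters) for the pentagon identity, and remarks without giving a
proof that the Yang--Baxter identity follows from the difference equation.
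Polynomials that factorize both by rows and by columns are the basic device of
\cite{MY}. Looking at the lowest term of a discrepancy is standard in
wall-crossing arguments \cite{KS}. Our contribution is the observation that
one such polynomial, together with reversal, is enough in each of the three
types.

Section \ref{sec:set} fixes the meaning of the infinite products and states
the theorem. The braid relations are proved in Sections \ref{sec:A} and
\ref{sec:BG}. Section \ref{sec:series} shows that for $A_2$ and $B_2$ they are
identities of convergent series. For $G_2$ the expanded products diverge, so
that relation has to be read formally.

\section{Setting up the Hamiltonians}\label{sec:set}

Choose positive integers $d_i$ with $a_{ij}d_j=a_{ji}d_i$, and a
skew-symmetric form $\omega$ on $\bigoplus_i\bZ e_i$ with
$\omega(e_i,e_j)=\pm a_{ij}d_j$ for $i\ne j$. Let $\bT$ be the algebra over
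$\mathbf C((q^{1/2}))$ generated by $F_0^{\pm1},\dots,F_l^{\pm1}$ with
\[
F_iF_j=q^{\omega(e_i,e_j)}F_jF_i .
\]
The type $A_l^{(1)}$ case of \cite{H} is $d_i=1$, $\omega(e_{i+1},e_i)=1$.
The $B_2$ and $G_2$ cases are $d_1=1$ and $d_2=\omega(e_2,e_1)=2$ or $3$.

Let $\bF$ be the skew field of fractions of the Ore domain
$\bT[a_0,\dots,a_l]$, the $a_j$ being central. Let $\rho_i$ be the automorphism
of $\bF$ that fixes $\bT$ and sends $a_j$ to $a_ja_i^{-a_{ij}}$. The $\rho_i$
satisfy the relations of $W$. Put
\[
q_i=q^{d_i},\qquad z_i=a_i^{d_i},\qquad x_i=q_i^{1/2}F_i .
\]
Then $\Psi_i(z):=\Psi_{q_i}(z,F_i)$ equals $E_i(z,x_i)\,\theta_i(x_i)$, where
\[
\theta_i(x)=(q_i^{1/2}x,q_i)_\infty(q_i^{1/2}x^{-1},q_i)_\infty,\quad
E_i(z,x)=\frac1{(zq_i^{1/2}x,q_i)_\infty(zq_i^{1/2}x^{-1},q_i)_\infty}.
\]
Both factors are invariant under $x\mapsto x^{-1}$, and cancelling common
factors gives
\begin{equation}\label{eq:diff}
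\theta_i(q_i^{-1/2}x)=x\,\theta_i(q_i^{1/2}x),\qquad
\frac{E_i(z,q_i^{-1/2}x)}{E_i(z,q_i^{1/2}x)}=\frac{1+zx^{-1}}{1+zx}.
\end{equation}

We use symmetric ordering. Thus $\bT$ has a basis $\wo{x^u}$,
$u\in\bZ^{l+1}$, with $\wo{x^{e_i}}=x_i$ and
$\wo{x^u}\;\wo{x^v}=q^{\omega(u,v)/2}\,\wo{x^{u+v}}$. The notation extends
linearly, and letters between colons commute. With the integer
$n=n_i(u):=\omega(u,e_i)/d_i$ we have
\begin{equation}\label{eq:order}
\wo{f(x_i)x^u}=f(q_i^{n/2}x_i)\;\wo{x^u}=\wo{x^u}\;f(q_i^{-n/2}x_i),
\end{equation}
which also defines the left side when $f$ is rational. By \eqref{eq:diff} the
series $\theta_i=\theta_i(x_i)$ satisfies
\begin{equation}\label{eq:theta}
\theta_i\,\phi=t_i(\phi)\,\theta_i\quad(\phi\in\bT),\qquad
t_i(\wo{x^u}):=\wo{x^{u+n_i(u)e_i}} .
\end{equation}
On exponents $t_i$ is a transvection preserving $\omega$, so it is an
automorphism of $\bT$.

\medskip\noindent{\bf Rank two notation.}\quad
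Suppose that $d=a_{ij}a_{ji}$ is $1$, $2$ or $3$, and let $m=3$, $4$ or $6$
accordingly. We call the two indices $1,2$, with $a_{12}=-1$ and $a_{21}=-d$,
and write $q,a,b,x,y$ for $q_1,z_1,z_2,x_1,x_2$. Replacing $x_2$ by its inverse
changes neither $\Psi_2$ nor $t_2$. So we may assume that
\[
yx=q^dxy,\qquad q_2=q^d,\qquad
t_1(y)=\wo{x^dy},\qquad t_2(x)=\wo{xy^{-1}},
\]
\[
\rho_1:(a,b)\mapsto(a^{-1},a^db),\qquad \rho_2:(a,b)\mapsto(ab,b^{-1}).
\]
Put $x^*=y,\ x^{-1},\ x$ for $d=1,2,3$ respectively. The product
$g=t_2t_1t_2\cdots$ of $m-1$ factors sends $x^*$ to $x$. Indeed, omitting
colons,
\begin{equation}\label{eq:orbit}
\begin{array}{ll}
d=1:& y\mapsto xy\mapsto x,\\
d=2:& x^{-1}\mapsto x^{-1}y\mapsto xy\mapsto x,\\
d=3:& x\mapsto xy^{-1}\mapsto x^{-2}y^{-1}\mapsto x^{-2}y\mapsto xy\mapsto x.
\end{array}
\end{equation}
Write $x^*=x_k^{\pm1}$. Then $d_k=d_1$, so $g$ conjugates the transvection
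$t_k$ into $t_1$. The equality $t_1g=gt_k$ is the braid relation for
$t_1,t_2$. If $a_{ij}=0$, then $t_i$ and $t_j$ commute.

\medskip\noindent{\bf Meaning of the products.}\quad
In \cite{H} the products are handled formally in a $q$-adic completion of
$\bF$. This needs an interpretation, because $q^d=yxy^{-1}x^{-1}$ has value zero
under every valuation of $\bF$. We expand $E_i$ in powers of $z$ and keep
$\theta_i$ unexpanded.

More precisely, let $\mathbf D$ be the skew field of fractions of $\bT$. The
skew field $\mathbf D((a_0))\cdots((a_l))$ contains both $\bF$ and
$\bT[[a_0,\dots,a_l]]$. The braid group of $A$ acts on it coefficientwise
through the $t_i$. Let $\cA$ be the skew group ring of this action, with the
braid generators named $\theta_i$. So the $\theta_i$ obey \eqref{eq:theta} and
the braid relations. The actual theta series satisfy both rules term by term,
as we check in Section \ref{sec:series}. For each monomial $z\neq1$ in the
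$a_j$ with nonnegative exponents, $\Psi_i(z)$ is a unit of $\cA$.

The Hamiltonians and their adjoint actions on $\bF$ are
\[
S_i=\Psi_i(z_i)\rho_i,\qquad
s_i(\phi)=\Ad(S_i)\phi=\Psi_i(z_i)\,\rho_i(\phi)\,\Psi_i(z_i)^{-1}.
\]
As in \cite{H}, the two sides of a braid relation are evaluated by moving all
the $\rho$'s to the right, using $\rho\,\Psi_j(z)=\Psi_j(\rho z)\,\rho$.

\begin{thm}[Hasegawa]\label{thm:main}
Each $\Ad(S_i)$ is an automorphism of $\bF$ with $\Ad(S_i)^2=\mathrm{id}$.
If $a_{ij}a_{ji}=0,1,2,3$, then
\begin{equation}\label{eq:braid}
S_iS_jS_i\cdots=S_jS_iS_j\cdots
\end{equation}
with $2,3,4,6$ factors on each side, respectively. The maps $\Ad(S_i)$ define
a homomorphism $W\to\operatorname{Aut}(\bF)$.
\end{thm}

We begin with a single reflection. Write
$(\alpha+\beta)^n_p=\prod_{r=1}^n\bigl(\alpha+p^{\,r-(n+1)/2}\beta\bigr)$.

\begin{lem}\label{lem:one}
If $n=n_i(u)\ge0$, then
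\[
\Psi_i(z)\;\wo{x^{\pm u}}\;\Psi_i(z)^{-1}=\wo{h(z,x_i)^{\pm1}x^{\pm u}},
\qquad h(z,x)=\frac{(z+x)^n_{q_i}}{(1+zx)^n_{q_i}} .
\]
\end{lem}

By \eqref{eq:order} and \eqref{eq:theta}, conjugation multiplies $x^u$, between
the colons, by $x_i^{\,n}E_i(z,q_i^{-n/2}x_i)/E_i(z,q_i^{n/2}x_i)$. By
\eqref{eq:diff} this telescopes to $h(z,x_i)$. Taking inverses gives the lower
sign. \fb

\medskip
For example, in type $A$ we recover $s_i(F_{i+1})=F_{i+1}(a_i+F_i)/(1+a_iF_i)$.
In general $s_i$ maps $\bF$ into itself and fixes $x_i$. Since
$s_i(z_i)=z_i^{-1}$ and $h(z^{-1},x)=h(z,x)^{-1}$, we have
$s_i^2=\mathrm{id}$. The lemma also shows that
\begin{equation}\label{eq:semi}
s_i\ \text{ multiplies }\ \wo{(z_i+x_i)^n_{q_i}x^u}\ \text{ and }\
\wo{(1+z_ix_i)^n_{q_i}x^{-u}}\ \text{ by }\ z_i^{-n}.
\end{equation}

If $a_{ij}=0$, both factors of $S_i$ commute with both factors of $S_j$, and
there is nothing to prove. In the other cases the two sides of
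\eqref{eq:braid} are $L\rho$ and $R\rho$, where
$\rho=\rho_1\rho_2\cdots=\rho_2\rho_1\cdots$ ($m$ factors) and
\[
L=\Psi_1(c_1)\Psi_2(c_2)\Psi_1(c_3)\cdots,\qquad
R=\Psi_2(c_m)\Psi_1(c_{m-1})\Psi_2(c_{m-2})\cdots .
\]
For $d=1,2,3$ the list $(c_1,\dots,c_m)$ is
\[
(a,\,ab,\,b),\qquad(a,\,a^2b,\,ab,\,b),\qquad
(a,\,a^3b,\,a^2b,\,a^3b^2,\,ab,\,b).
\]
The formula of Lemma \ref{lem:one} shows that the $\rho$'s move past the maps
$\Ad\Psi_j(z)$ by the same rule as they move past $\Psi_j(z)$. Hence, on $\bF$,
\begin{equation}\label{eq:AdL}
s_1s_2s_1\cdots=\Ad(L)\circ\rho,\qquad s_2s_1s_2\cdots=\Ad(R)\circ\rho .
\end{equation}
All that remains of the theorem is therefore the equality $L=R$.

\section{Proving the braid relations : Type A case}\label{sec:A}

The ring $\cA$ of the $2\times2$ submatrix maps to that of $A$. So we may
assume from now on that $\bT$ is generated by $x^{\pm1}$ and $y^{\pm1}$. The
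following criterion serves for all of $d=1,2,3$.

\begin{lem}\label{lem:key}
Suppose that $I\in\bT[a,b]$ reduces to $x$ at $a=b=0$, and that
\[
s_1(I)=I,\qquad s_2(aI)=aI .
\]
Then $L=R$.
\end{lem}

Moving the theta factors to the right, write $L=L_0\Theta$ and $R=R_0\Theta$.
Here $L_0,R_0\in\bT[[a,b]]$ have constant term $1$, and
$\Theta=\theta_1\theta_2\cdots=\theta_2\theta_1\cdots$ ($m$ factors). Suppose
that $U=LR^{-1}=L_0R_0^{-1}$ is not $1$. Let $P\ne0$ be the part of $U-1$ of
lowest total degree in $a,b$. Then the lowest part of $L-R=(U-1)R$ is
$P\Theta$.

\smallskip
{\it Step 1: $P$ does not involve $y$.}\quad
The monomial $a^db^2$ is fixed by $s_1$ and multiplied by $b^{d-4}$ under
$s_2$. Since $s_2(I)=b^{-1}I$, both reflections fix $H=I^{4-d}/(a^db^2)$. By
\eqref{eq:AdL},
\[
L\rho(H)L^{-1}=H=R\rho(H)R^{-1}.
\]
So $U$ commutes with $H$, and therefore with $I^{4-d}$. Taking lowest parts,
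$P$ commutes with $x^{4-d}$. As $yx=q^dxy$ and $d\neq4$, it follows that
$P=P(x)$ is a Laurent polynomial in $x$ with central coefficients.

\smallskip
{\it Step 2: reversal.}\quad
Let $*$ be the linear anti-automorphism of $\bT$ with
\[
(x^*,y^*)=(y,x),\quad(x^{-1},y),\quad(x,y^{-1})\qquad\text{for }d=1,2,3 .
\]
Let $i\mapsto i^*$ exchange $1$ and $2$ if $d=1$, and be the identity otherwise.
On exponents $*$ changes the sign of $\omega$ and sends $e_i$ to $\pm e_{i^*}$,
so $*\circ t_i=t_{i^*}^{-1}\circ*$. Hence $*$ extends, fixing $a,b$ and sending
$\theta_i$ to $\theta_{i^*}$, to the ring generated by $\bT[[a,b]]$ and the
$\theta_i^{\pm1}$.

Now $\Psi_i(z)^*=\Psi_{i^*}(z)$, so $*$ exchanges $L$ and $R$. Thus
$(P\Theta)^*=-P\Theta$. On the other hand $\Theta^*=\Theta$, and
$\Theta x^*=x\Theta$ by \eqref{eq:orbit}, so that
\[
(P\Theta)^*=\Theta\,P(x^*)=P(x)\,\Theta .
\]
Therefore $P=0$, a contradiction. \fb

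\medskip
It remains to write down $I$. Put
\[
e=a^db^2,\qquad c=a^2b .
\]
By \eqref{eq:semi}, for all $r\in\bZ$ and $n\ge0$,
\begin{align}
s_1\text{ fixes }\quad&x,\quad e,\quad a+a^{-1},\quad
\wo{b(a+x)^d_q\,x^ry},\quad\wo{b(1+ax)^d_q\,x^ry^{-1}};
\label{eq:rows}\\
s_2\text{ fixes }\quad&y,\quad c,\quad
\wo{a^n(b+y)^n_{q^d}\,x^{-n}y^r},\quad\wo{a^n(1+by)^n_{q^d}\,x^ny^r}.
\label{eq:cols}
\end{align}
So it is enough to express $I$ through the list \eqref{eq:rows} and $aI$
through the list \eqref{eq:cols}.

For $d=1$, take the trinomial $I=\wo{x+aby+bxy}$. Then
\[
I=\wo{x+b(a+x)y},\qquad aI=\wo{a(1+by)x+cy}.
\]
Lemma \ref{lem:key} now gives
\begin{equation}\label{eq:YB}
\Psi_1(a)\Psi_2(ab)\Psi_1(b)=\Psi_2(b)\Psi_1(ab)\Psi_2(a).
\end{equation}
This proves Theorem \ref{thm:main} for $A_l^{(1)}$, and for every simply laced
matrix. \fb

\section{General case}\label{sec:BG}

Only the polynomial changes.

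\medskip\noindent\underline{$B_2$ case.}\quad
Put $\lambda=q^{1/2}+q^{-1/2}$, so that $(a+x)_q^2=a^2+\lambda ax+x^2$. Take
\[
I=\wo{x+ex^{-1}+b(a+x)^2_q\,x^{-1}y}.
\]
Collecting powers of $x$ gives
\[
aI=\wo{a(1+by)x+\lambda cy+c\cdot a(b+y)x^{-1}}.
\]

\medskip\noindent\underline{$G_2$ case.}\quad
Put $\mu=q+1+q^{-1}$ and $\nu=q^{3/2}+q^{-3/2}$, so that
\[
(a+x)^3_q=a^3+\mu a^2x+\mu ax^2+x^3,\qquad(b+y)^2_{q^3}=b^2+\nu by+y^2 .
\]
Let $I$ have the following coefficients in the basis $\wo{x^ry^s}$:
\[
\begin{array}{c|cccc}
 &x^{-2}&x^{-1}&1&x\\ \hline
y&a^3b&\mu a^2b&\mu ab&b\\
1&\nu a^3b^2&\mu(a^2+a^4)b^2&0&1+a^6b^4\\
y^{-1}&a^3b^3&\mu a^4b^3&\mu a^5b^3&a^6b^3
\end{array}
\]
Reading the table by rows, and then by columns, we find
\begin{align*}
I={}&\wo{b(a+x)^3_q\,x^{-2}y}
+\nu ex^{-2}+\mu e(a+a^{-1})x^{-1}+(1+e^2)x\\
&+e\;\wo{b(1+ax)^3_q\,x^{-2}y^{-1}},\\[1ex]
aI={}&c\;\wo{a^2(b+y)^2_{q^3}\,x^{-2}y^{-1}}
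+\mu c\;\wo{a(b+y)x^{-1}(1+cy^{-1})}\\
&+\mu(cy+c^3y^{-1})+\wo{a(1+by)x(1+c^3y^{-1})}.
\end{align*}

In both cases $I$ reduces to $x$ at $a=b=0$. Moreover $s_1$ fixes $I$ by
\eqref{eq:rows}, and $s_2$ fixes $aI$ by \eqref{eq:cols}. Lemma \ref{lem:key}
applies, and the proof of Theorem \ref{thm:main} is complete. \fb

\medskip\noindent{\bf Remark}\quad
The polynomials are found by completing columns and rows in turn. Start with
$x$. The list \eqref{eq:cols} suggests completing its column to $(1+by)x$. The
list \eqref{eq:rows} then suggests completing the row of the new term to
$b(a+x)^d_q\,x^{1-d}y$. For $d=1$ this is already the answer, and for $d=2$ one
more column has to be completed.

\section{Expanding the infinite products}\label{sec:series}

Finally we check that nothing was lost by leaving the $\theta_i$ unexpanded.
By \eqref{eq:diff}, the series $\theta_i$ is a constant multiple of
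$\sum_{r\in\bZ}q_i^{r^2/2}x_i^r$. For $\phi=\wo{x^u}$, the rule
\eqref{eq:theta} is just the shift $r\mapsto r-n_i(u)$ of the summation index.

For the braid relation we follow \cite{FV}. Let
$G=\theta_2\theta_1\theta_2\cdots$ have $m-1$ factors, and regard it as a sum
indexed by $\bZ^{m-1}$. By \eqref{eq:orbit}, shifts of the indices turn
$G\,(x^*)^r$ into $x^rG$. Multiply by $q^{r^2/2}$ and let $r$ run over $\bZ$.
This shows that the two $m$-fold sums $\theta_1\theta_2\cdots$ and
$\theta_2\theta_1\cdots$ consist of exactly the same terms. Thus both rules
imposed on the $\theta_i$ in $\cA$ are changes of summation indices.

\begin{cor}
Let $d=1$ or $2$. Expand every factor of $L$ and $R$ in $a,b,x^{\pm1},y^{\pm1}$
and multiply out. Then the coefficient of each monomial converges
$q$-adically, and the two resulting series are equal. In particular
\eqref{eq:YB} holds as an identity of series.
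\end{cor}

The coefficient of a monomial in $a,b$ is a finite linear combination of
alternating products of $m$ theta series with monomials inserted. Fixing the
exponents of $x$ and $y$ leaves $m-2$ free summation indices. The exponent of
$q$ is a quadratic polynomial in them, with leading form $r^2$ if $d=1$ and
$r^2\pm2rs+2s^2$ if $d=2$. These forms are positive definite, so the sums
converge and may be reindexed. The two series are therefore $L_0\Theta$ and
$R_0\Theta$ with the same series $\Theta$, and we have proved that $L_0=R_0$.
\fb

\medskip\noindent{\bf Remark}\quad
For $d=3$ there is no such expansion, even at $a=b=0$. In
$(\theta_1\theta_2)^3$, the term with indices $(2n,n,-n,0,-n,-n)$ is a fixed
nonzero constant times
\[
q^{6n^2}x^{2n}y^nx^{-2n}y^{-n}=1,
\]
for every $n\in\bZ$. The $G_2$ relation must therefore be read as above. The
power series $L_0$ and $R_0$ are equal, and the two products of theta series
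agree term by term.

\end{document}
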